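\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Nu}{\mathit{Nu}}
\newcommand{\Ra}{\mathit{Ra}}
\newcommand{\Pra}{\mathit{Pr}}
\newcommand{\Rey}{\mathit{Re}}
\newcommand{\Gr}{\mathit{Gr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rigorous relations between heat transport, Reynolds number and
Prandtl number in turbulent convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Leray--Hopf solution of the three-dimensional Boussinesq
equations between rigid plates we prove
$\Nu\le C[\Ra^{1/3}(\ln \Ra)^{1/6}+\Pra^{1/3}\Rey]$, where $\Rey$ is
built from the fourth moment of the velocity and $C$ is universal. This
is the Chilton--Colburn law in the form of an upper bound. We also bound
the heat flux and the wall stress of the large scale circulation. If a
circulation of the size of the layer carries a fixed share of the heat,
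and $\Pra\le \Ra^{5/13}$, both scaling laws of Shraiman and Siggia follow
as upper bounds.
\end{abstract}
\maketitle

Turbulent convection responds to the Rayleigh number $\Ra$ and the
Prandtl number $\Pra$ with a heat flux, $\Nu$, and a flow speed, $\Rey$.
Ashkenazi and Steinberg \cite{as} measured both in $SF_6$ near its
critical point and found
\begin{equation}
\Nu=0.22\,\Ra^{0.3}\Pra^{-0.2},\qquad
\Rey=2.6\,\Ra^{0.43}\Pra^{-0.75}. \label{fit}
\end{equation}
These fits are close to the laws $\Nu\sim \Ra^{2/7}\Pra^{-1/7}$ and
$\Rey\sim \Ra^{3/7}\Pra^{-5/7}$ of Shraiman and Siggia \cite{ss}. No
transition to a steeper law was seen, and it was left open whether a
large $\Pra$ postpones it. The theory of Ref.~\cite{ss} and its
successors \cite{gl,sl} relate $\Nu$ to $\Rey$ through a model of the
boundary layer.

In this Letter we derive such relations from the equations of motion,
with no boundary layer model. Theorem 1 bounds $\Nu$ by
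$\Pra^{1/3}\Rey$ plus the classical term $\Ra^{1/3}$, which comes with a
logarithm. Theorem 2 shows that the exponents of Ref.~\cite{ss} limit
what the large scale circulation can transport.

Two kinds of rigorous bounds are available for rigid plates. The first
involves $\Ra$ and $\Pra$ only. One has $\Nu\lesssim \Ra^{1/2}$ for all
$\Pra$ \cite{how}. At $\Pra=\infty$ the exponent is $1/3$, with
logarithms in Refs.~\cite{cd,os} and without them in Ref.~\cite{cm}. At
finite $\Pra$ the best published result is that of Choffrut, Nobili and
Otto \cite{cno},
\begin{equation}
\Nu\lesssim(\Ra\ln \Ra)^{1/3}+(\Ra\ln \Ra/\Pra)^{1/2}. \label{cno}
\end{equation}
The second kind involves the velocity. The maximum principle gives
$\Nu\le1+\frac12\Pra\,\Rey$, whereas engineering correlations have
$\Pra^{1/3}$ in place of $\Pra$ \cite{cc}. We know of no earlier proof
of an exponent below one for convection.

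Several of our tools have precedents. Estimating the flux in a thin wall
layer by the maximum principle goes back to Ref.~\cite{cd}. The use of
Hardy's inequality for the inertial term is from Ref.~\cite{cno}, and
the reduction of the Stokes problem to first order equations is in the
spirit of Refs.~\cite{cno,ukai}. That the locally averaged wall stress
is controlled by the dissipation was shown for the Navier--Stokes
equations by Vasseur and Yang \cite{vy}. The stress bound in Theorem 2 is
a version of their result with buoyancy. The main new step is Lemma 3,
which controls the viscous sublayer by the velocity alone.

The results have limitations. They are upper bounds, and we do not show
that they are attained. The constants are universal but are not
computed. The layer is laterally periodic and the fluid is Boussinesq, so
side walls and near-critical effects are not treated.

We take the height $L$, the time $L^2/\nu$ and the temperature difference
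as units. With $\Gr=\Ra/\Pra$ the equations in $0<z<1$ are
\begin{equation}
\partial_t v+\nabla\!\cdot(v\otimes v)+\nabla p=\Delta v+\Gr\,\theta e_3,
\quad \nabla\!\cdot v=0,\quad
\Pra(\partial_t\theta+v\cdot\nabla\theta)=\Delta\theta .
\end{equation}
At $z=0$ and $z=1$ we impose $v=0$, and $\theta=\frac12$ and $-\frac12$
respectively. All fields are periodic in $x=(x_1,x_2)$, with arbitrary
periods. A solution means a Leray--Hopf solution with $|\theta|\le\frac12$
that obeys the energy inequality from $t=0$ and from almost every later
time. Its kinetic energy, and its dissipation over unit time intervals,
are then bounded in time. The subscript $h$ denotes horizontal
components. The symbol $\lesssim$ hides a constant independent of $\Ra$,
$\Pra$, the periods and the solution.

Let $\av{\cdot}$ be the average over $x$ and $0<t<\tau$. We define
\begin{equation}
\Nu=1+\limsup_{\tau\to\infty}\Pra\int_0^1\av{v_3\theta}\,dz,\qquad
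\Rey_p=\limsup_{\tau\to\infty}\ \sup_{0<b\le1}
\Big(\frac1b\int_0^b\av{|v|^p}\,dz\Big)^{1/p}.
\end{equation}
Thus $\Rey_2$ is at most the peak of the rms velocity profile, and
$\Rey_2\le \Rey_4$. From now on $\tau\to\infty$ along a sequence that
realizes $\Nu$. Averages are understood as upper limits along it, and
terms that vanish in the limit are omitted. The energy inequality gives
\begin{equation}
\int_0^1\av{|\nabla v|^2}\,dz\le\frac{\Ra(\Nu-1)}{\Pra^2}
\le\min\{\epsilon,\ \tfrac12\Gr\,\Rey_2\},\qquad
\epsilon:=\frac{\Ra\,\Nu}{\Pra^2}. \label{en}
\end{equation}
Together with Poincar\'e's inequality it also gives $\Nu\le1+\Ra/4$.

We start with the global heat transport.

\medskip\noindent{\bf Theorem 1.} {\it For $\Ra\ge2$ and $\Pra>0$ every
solution satisfies}
\begin{equation}
\Nu\lesssim \Ra^{1/3}(\ln \Ra)^{1/6}+
\min\big\{\Pra^{1/3}\Rey_4,\ \Pra^{1/2}\Rey_2,\ (\Ra/\Pra)^{1/2}\big\}.
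\label{main}
\end{equation}

The first two entries of the minimum are the main result. The third
comes out of the same proof and shows that (\ref{main}) is never weaker
than (\ref{cno}).

We may assume $\Nu\ge8$, and we set $\delta=2/\Nu\le\frac14$. Test the
heat equation with $(1-z/\delta)_+-(1-z)$. This shows that $\Nu$ equals
the mean flux in $0<z<\delta$. The conductive part of that flux lies
between $0$ and $1/\delta$, so
\begin{equation}
\tfrac12\Nu\le J\le \Nu,\qquad
J:=\frac{\Pra}{\delta}\int_0^\delta\av{v_3\theta}\,dz. \label{flux}
\end{equation}

To use the Fourier transform in time, take a smooth $\eta(t)\in[0,1]$
supported in $(0,\tau)$, equal to $1$ on $[1,\tau-1]$, with
$|\eta'|\le2$. Let $v_0$ be the no-slip Stokes flow driven from rest by
the force $\eta'v$. Then $u=\eta v-v_0$ is divergence free, vanishes on
the plates, and solves for all real $t$
\begin{equation}
\partial_tu+\nabla\tilde p-\Delta u=-\nabla\!\cdot F+\Gr\,\vartheta e_3,
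\qquad F=\eta\,v\otimes v,\quad\vartheta=\eta\theta. \label{st}
\end{equation}
The total dissipation of $v_0$ is bounded independently of $\tau$, and
$v_0$ decays exponentially for $t>\tau$. Hence $u$ and $v$ have the same
quadratic averages, including those of the gradient. We write $w=u_3$.
The norm $\|f\|_q$ is the $L^q$ norm in $(x,t)$ at fixed height,
normalized by $\tau$ and by the horizontal area. In particular
$\|F\|_1\le\av{|v|^2}$ and $\|F\|_2^2\le\av{|v|^4}$.

Let hats denote the transform in $(x,t)$, with wave vector $\mathbf k$
and frequency $\omega$. Put $k=|\mathbf k|$ and
$\mu=(k^2+i\omega)^{1/2}$, so that
$\mathrm{Re}\,\mu\ge\max(k,|\mu|/\sqrt2)$. The norm of one Fourier mode
in $L^2(0,1)$ is written $\|\cdot\|_I$. For $k=0$ we have $\hat w=0$.
For $k>0$, taking the curl of (\ref{st}) twice gives
\begin{equation}
\cL\hat w:=(\partial_z^2-k^2)(\partial_z^2-\mu^2)\hat w
=\sum_{j=0}^2\partial_z^jD_{3-j}\hat F+\Gr\,k^2\hat\vartheta ,
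\label{ode}
\end{equation}
with $\hat w=\hat w'=0$ on the plates. The sum is the transform of
$-\partial_z\partial_a\partial_bF_{ab}
-(\partial_z^2-\Delta_h)\partial_aF_{a3}+\Delta_h\partial_zF_{33}$, where
$a,b=1,2$. We only use that $D_n$ is a homogeneous polynomial of degree
$n$ in $\mathbf k$.

Define
\begin{equation}
E(r)=\int_0^re^{-k(r-s)-\mu s}\,ds,\qquad
G(z,y)=\int_0^{\min(z,y)}E(z-s)E(y-s)\,ds .
\end{equation}
Then $(\partial+k)(\partial+\mu)E=0$, $E(0)=0$ and $E'(0)=1$. Since
$\cL=(k-\partial)(\mu-\partial)(k+\partial)(\mu+\partial)$, the function
$G(z,\cdot)$ solves $\cL G=\delta_z$ with $G=\partial_yG=0$ at $y=0$.
From the integral for $E$ and from $E'=e^{-\mu r}-kE$ we get
\begin{equation}
|E|\lesssim\min(r,|\mu|^{-1})\,e^{-kr/2},\qquad
|E^{(j)}|\lesssim|\mu|^{j-1}e^{-|\mu|r/2}+k^j|E|\quad(j=1,2,3).
\label{E}
\end{equation}

Fix a smooth $\chi(y)\in[0,1]$ equal to $1$ for $y\le\frac12$ and to $0$
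for $y\ge\frac34$. Testing (\ref{ode}) with $\chi G$ gives, for
$z\le\frac14$,
\begin{equation}
\hat w(z)=\sum_{j=0}^2(-1)^j\!\int\partial_y^j(\chi G)\,D_{3-j}\hat F\,dy
+\Gr\,k^2\!\int\chi G\,\hat\vartheta\,dy
-\int\hat w\,[\cL,\chi]G\,dy . \label{rep}
\end{equation}
We call the three terms $\hat w_1$, $\hat w_2$, $\hat w_3$. The
commutator has order three and coefficients $O(1+|\mu|^2)$. For
$s\le\frac14$ and $\frac12\le y\le\frac34$, the bounds (\ref{E}) give
\begin{equation}
(1+k)^2|E^{(j)}(y-s)|\lesssim\frac1{1+|\mu|}\quad(j\le3),\qquad
|[\cL,\chi]E(y-s)|\lesssim1+|\mu| . \label{far}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it With
$W=\int_0^1\av{|v|^2}(y+\delta)^{-2}dy$,}
\begin{equation}
\Nu^3\lesssim \Ra\,(\ln \Nu)^{1/2}+\Pra\,W. \label{key}
\end{equation}

\noindent{\it Proof.} We first estimate $w_1$ in $L^1$. Let $P_r$ and
$Q_r$ be the operators with symbols $e^{-kr}$ and $e^{-\mu r}$. With
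$\rho_r(t)=r(4\pi t^3)^{-1/2}e^{-r^2/4t}$, and $S_t$ the delay by a time
$t$,
\[
P_r=\int_0^\infty\rho_r(t)\,e^{t\Delta_h}\,dt,\qquad
Q_r=\int_0^\infty\rho_r(t)\,e^{t\Delta_h}S_t\,dt .
\]
Let $B_n$ be any product of $n$ factors from $\partial_1$, $\partial_2$
and $\Lambda=(-\Delta_h)^{1/2}$. Unlabelled norms are operator norms on
$L^1$. We have $\|B_ne^{t\Delta_h}\|\lesssim t^{-n/2}$. For factors
$\Lambda$ this follows from
$\Lambda=-\Delta_h\int_0^\infty(\pi s)^{-1/2}e^{s\Delta_h}ds$. Hence
\[
\|B_nP_r\|+\|B_nQ_r\|+r\|B_n\partial_rQ_r\|\lesssim r^{-n}.
\]
In $E(r)=\int_0^rP_{r-s}Q_s\,ds$, let $B_n$ act on the factor with the
larger index. Using also $E'=Q-\Lambda E$ and
$E''=\partial_rQ-\Lambda E'$, we find
\begin{equation}
\|B_nE^{(j)}(r)\|\lesssim r^{1-n-j}\qquad(j=0,1,2). \label{op}
\end{equation}

Put $d=|y-z|$. For $y>z$ we have
$\partial_y^jG=\int_0^zE(a)E^{(j)}(a+d)\,da$. For $y<z$ we have
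$\partial_y^jG=\int_0^yE(a+d)E^{(j)}(a)\,da$ when $j=0,1$, and
\[
\partial_y^2G=E(z)E'(y)-\int_0^yE'(a+d)E'(a)\,da .
\]
Let $B_{3-j}$ act on the factor with the larger argument. By (\ref{op}),
$\|B_{3-j}\partial_y^jG\|\lesssim K(z,y)$, where
\[
K=1+\ln(1+z/d)\quad\text{for }y\le2z,\qquad
K=z^2/y^2\quad\text{for }y>2z .
\]
Terms with a derivative on $\chi$ have $y\ge\frac12$. By (\ref{op}) they
are $O(z^2)$, so they obey the same bound. Since
$\delta^{-1}\int_0^\delta K\,dz\lesssim\delta^2/(y+\delta)^2$, we obtain
\[
\frac1\delta\int_0^\delta\|w_1\|_1\,dz\lesssim\delta^2W .
\]

For $w_2$, the first bound in (\ref{E}) gives
$\int k^2|G|\,dy\lesssim z^2$. Uniformly in $k$ and $\omega$ it also gives
\[
k^2|G|\lesssim\int_0^{\min(z,y)}\frac{(z-s)(y-s)}{(z+y-2s)^2}\,ds
\lesssim\frac{z^2}{z+y}.
\]
The Cauchy--Schwarz inequality in $y$ and Plancherel's identity yield
$\|w_2\|_2^2\lesssim \Gr^2z^4\ln(1+1/z)$.

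For $w_3$, (\ref{E}) and (\ref{far}) give
\[
|\hat w_3|\lesssim z\min(z,|\mu|^{-1})(1+|\mu|)\|\hat w\|_I
\lesssim z\|\hat w\|_I .
\]
Hence $\|w_3\|_2\lesssim z\epsilon^{1/2}$ by (\ref{en}).

Insert the three estimates in (\ref{flux}), use $|\theta|\le\frac12$, and
multiply by $\Nu^2$. The result is
\[
\Nu^3\lesssim \Pra\,W+\Ra(\ln \Nu)^{1/2}+\Ra^{1/2}\Nu^{3/2}.
\]
Young's inequality removes the last term. \hfill$\square$

\medskip
It remains to bound $W$ by the velocity. The direct estimate is
$W\lesssim \Rey_2^2/\delta$. To reach $\Pra^{1/3}$ we must replace
$\delta$ by the thickness of the viscous sublayer. We treat slow and fast
motions separately. The next lemma concerns the slow ones and will also
be used for the circulation.

\medskip\noindent{\bf Lemma 2.} {\it Let $q\in\{1,2\}$ and
$0<\lambda\le\min(1,\ell)$. Let $\Pi$ be a translation invariant operator
in $(x,t)$ such that $\nabla_h^a\partial_t^b\Pi$ has norm
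$\lesssim\ell^{-a}\lambda^{-2b}$ on $L^q$ for $a+2b\le4$. Put $U=\Pi u$
and
\[
S=\frac1{\lambda^2}\int_0^\lambda\|u\|_q\,dz
+\frac1\lambda\int_0^\lambda\|F\|_q\,dz+\frac{\Gr\,\lambda^2}{\ell}.
\]
Then $\|\partial_zU_h\|_q\lesssim S$ at $z=0$, and for $z\le\lambda$}
\begin{equation}
\|U_h\|_q+\frac{\ell}{z}\|U_3\|_q\lesssim zS+\int_0^z\|F\|_q\,dy .
\label{slow}
\end{equation}

\noindent{\it Proof.} Set $\Sigma=\Pi(\partial_zu_h-F_{h3})$ and
$\Phi=\Pi(\tilde p+F_{33}+\nabla_h\!\cdot u_h)$. Equation (\ref{st})
reads
\begin{align*}
\partial_z\Phi&=\Pi\big[-(\partial_t-\Delta_h)w-\nabla_h\!\cdot F_{h3}
+\Gr\,\vartheta\big],\\
\partial_z\Sigma&=\nabla_h\Phi+\Pi\big[(\partial_t-\Delta_h)u_h
-\nabla_h\nabla_h\!\cdot u_h+\nabla_h\!\cdot F_{hh}-\nabla_hF_{33}\big].
\end{align*}
Integrating both from the wall gives
$\Sigma(z)=\Sigma(0)+z\nabla_h\Phi(0)+R(z)$, with $\|R\|_q\lesssim S$ for
$z\le\lambda$. Hence
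\[
U_h(z)=z\Sigma(0)+\tfrac12z^2\nabla_h\Phi(0)
+\int_0^z(R+\Pi F_{h3})\,dy .
\]
Average this identity over $(0,\lambda/2)$ and over $(0,\lambda)$. The
averages of $U_h$ and of the integral have norm $\lesssim\lambda S$. The
two resulting equations for $\lambda\Sigma(0)$ and
$\lambda^2\nabla_h\Phi(0)$ have a fixed invertible matrix. Therefore
$\|\Sigma(0)\|_q+\lambda\|\nabla_h\Phi(0)\|_q\lesssim S$.

This proves the bound on $U_h$. It also proves the wall bound, because
$F$ vanishes at $z=0$. So far only $a+2b\le3$ was used, so the same
argument applies to $\ell\nabla_h\Pi$. The bound on $U_3$ then follows
from $\partial_zU_3=-\nabla_h\!\cdot U_h$. \hfill$\square$

\medskip\noindent{\bf Lemma 3.} {\it For $0<\lambda\le\frac14$,}
\begin{equation}
\int_0^1\frac{\av{|v|^2}}{z^2}\,dz\lesssim
\frac{\Rey_2^2}{\lambda}+\lambda\,\Rey_4^4
+\Gr^2\lambda^3\ln\frac1\lambda . \label{sub}
\end{equation}

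\noindent{\it Proof.} We may assume $\Rey_4<\infty$. For any decreasing
$g\ge0$, the definition of $\Rey_p$ gives
\begin{equation}
\int_0^1g\,\av{|v|^p}\,dz\le \Rey_p^p\int_0^1g\,dz . \label{max}
\end{equation}
So the range $z>\lambda$ contributes $O(\Rey_2^2/\lambda)$. In
$z<\lambda$ we replace $v$ by $u$ and split the Fourier modes at
$|\mu|=1/\lambda$.

For the modes with $|\mu|\le1/\lambda$, apply Lemma 2 with $q=2$,
$\ell=\lambda$, and $\Pi$ the projection on these modes. Here
$S\lesssim \Rey_2/\lambda+\Rey_4^2+\Gr\,\lambda$. By (\ref{slow}) and
Hardy's inequality their contribution is
$\lesssim\lambda S^2+\lambda \Rey_4^4$. This is bounded by the right side
of (\ref{sub}).

For each mode with $|\mu|>1/\lambda$ we claim
\begin{equation}
\int_0^\lambda\frac{|\hat u|^2}{z^2}\,dz\lesssim
\int_0^1\Big[\frac{\lambda^2}{(\lambda+y)^2}+\lambda\Big]|\hat F|^2dy
+\Gr^2\lambda^3\int_0^1\frac{|\hat\vartheta|^2}{\lambda+y}\,dy .
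\label{fast}
\end{equation}
Summing (\ref{fast}) over the modes and using (\ref{max}) then proves
the lemma.

The horizontal component perpendicular to $\mathbf k$ does not feel the
pressure:
\[
(\mu^2-\partial_z^2)\hat u_\perp
=-\partial_z\hat F_{\perp3}-ik\hat F_{\perp\parallel}.
\]
For $k=0$ this holds for both horizontal components. Multiply by
$\sigma\overline{\hat u_\perp}$, with $\sigma=e^{-z/(10\lambda)}$, and
integrate. We have $|\sigma'|\le|\mu|\sigma/10$, and
$|\mu^2A+B|\ge(|\mu|^2A+B)/\sqrt2$ for $A,B\ge0$. It follows that
$\int\sigma|\hat u_\perp'|^2\lesssim\int\sigma|\hat F|^2$. Hardy's
inequality gives (\ref{fast}) for this component. Multiplying the
transform of (\ref{st}) by $\overline{\hat u}$, with no weight, gives in
the same way
\begin{equation}
|\mu|\,\|\hat u\|_I\lesssim\|\hat F\|_I+\Gr\,|\mu|^{-1}\|\hat\vartheta\|_I .
\label{glob}
\end{equation}

The other two components are $\hat w$ and $\hat u_\parallel=i\hat w'/k$.
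By the definition of $G$, (\ref{rep}) can be written as
$\hat w(z)=\int_0^zE(z-s)H(s)\,ds$. Here $H(s)$ is the right side of
(\ref{rep}) with $G(z,y)$ replaced by $E(y-s)$, extended by zero to
$y<s$. The second derivative of this extension contains a unit mass at
$y=s$. Since $|E'|+k|E|\lesssim1$, Hardy's inequality gives
\[
\int_0^\lambda\frac{|\hat u_\parallel|^2+|\hat w|^2}{z^2}\,dz
\lesssim\int_0^\lambda\frac{|H|^2}{k^2}\,ds .
\]

Write $T_af(s)=\int_s^1a\,e^{-a(y-s)/2}|f(y)|\,dy$. From (\ref{E}),
(\ref{far}) and $\|\hat w\|_I\le k\|\hat u\|_I$ we obtain
\begin{equation}
\frac{|H(s)|}{k}\lesssim|\hat F(s)|+T_{|\mu|}\hat F
+\frac{k}{|\mu|}T_k\hat F+\frac{\Gr}{|\mu|}T_k\hat\vartheta
+\|\hat F\|_I+|\mu|\,\|\hat u\|_I . \label{H}
\end{equation}
The last two terms come from derivatives of $\chi$. By (\ref{glob}),
their squares integrate over $(0,\lambda)$ to
$O(\lambda\|\hat F\|_I^2+\Gr^2\lambda^3\|\hat\vartheta\|_I^2)$. This is
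allowed in (\ref{fast}), and so is the first term of (\ref{H}).

For the three remaining terms, the Cauchy--Schwarz inequality and
Fubini's theorem give
$\int_0^\lambda(T_af)^2ds\lesssim\int_0^1\phi_a|f|^2dy$. Here $\phi_a=1$
for $y\le2\lambda$ and $\phi_a=\lambda a\,e^{-ay/4}$ for $y>2\lambda$.
Since $|\mu|>1/\lambda$ and $k/|\mu|\le\min(1,k\lambda)$,
\[
\phi_{|\mu|}+\frac{k^2}{|\mu|^2}\phi_k\lesssim
\frac{\lambda^2}{(\lambda+y)^2},\qquad
\frac{\phi_k}{|\mu|^2}\lesssim\frac{\lambda^3}{\lambda+y}.
\]
This proves (\ref{fast}). \hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.} Put $M=(\ln \Nu)^{1/2}$, so
that $M\lesssim(\ln \Ra)^{1/2}$. Hardy's inequality and (\ref{en}) give
$W\le4\Ra\,\Nu/\Pra^2$. From (\ref{max}) we get
$W\le \Rey_2^2/\delta=\frac12\Rey_2^2\Nu$. Inserted in (\ref{key}), these
two bounds yield the third and the second entry of the minimum in
(\ref{main}).

For the first entry it suffices to show
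\begin{equation}
W\lesssim \Rey_4^3+\Gr\,M. \label{W}
\end{equation}
If $\Rey_4\le4$, Hardy's inequality and (\ref{en}) give
$W\le2\Gr\,\Rey_2\lesssim \Gr$. If $4<\Rey_4<\infty$, choose
\[
\lambda=\min\big\{\Rey_4^{-1},\ (\Rey_4/(\Gr\,M))^{1/2}\big\}.
\]
When $\lambda<\delta$ we have
$W\le \Rey_2^2/\delta\le \Rey_4^2/\lambda$. When $\lambda\ge\delta$ we
have $\ln(1/\lambda)\le M^2$, and each term on the right of (\ref{sub})
is at most $\Rey_4^2/\lambda$. In both cases
\[
W\lesssim \Rey_4^2/\lambda\le \Rey_4^3+\Rey_4^{3/2}(\Gr\,M)^{1/2},
\]
which implies (\ref{W}). \hfill$\square$

\medskip
We turn to the large scale circulation, or wind. We define it as the
velocity smoothed over a horizontal distance $\ell$ and a time $t_w$.
Thus $V=\Pi v$, where $\Pi$ is the convolution with
$\ell^{-2}t_w^{-1}\varphi(x/\ell,t/t_w)$. The kernel $\varphi$ is a fixed
smooth function of unit integral, supported in $|x|\le1$, $0\le t\le1$.
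Constants may now depend on $\varphi$, and averages of $V$ start at
$t=t_w$. The friction Reynolds number of the wind and its part of the
flux (\ref{flux}) are
\[
\Rey_*=\av{|\partial_zV_h|}^{1/2}\big|_{z=0},\qquad
J_V=\frac{\Pra}{\delta}\int_0^\delta\av{V_3\theta}\,dz .
\]
We require
\begin{equation}
\epsilon^{-1/3}\le\min(1,\ell,t_w^{1/2}). \label{filt}
\end{equation}
That is, the smoothing covers at least the viscous length and time
belonging to the velocity $\epsilon^{1/3}$. A roll with this velocity has
turnover time $\epsilon^{-1/3}$, so for large $\epsilon$ it survives
smoothing over $t_w=\epsilon^{-2/3}$.

\medskip\noindent{\bf Theorem 2.} {\it Every solution with $\Nu\ge8$
satisfies, under (\ref{filt}),
\begin{equation}
\Rey_*^2+\frac{\ell\,\Nu^2|J_V|}{\Pra}\lesssim
S_*:=\epsilon^{2/3}+\epsilon^{2/5}(\Gr/\ell)^{1/5}. \label{wind}
\end{equation}
Suppose in addition that $J_V\ge\beta \Nu$ for some $\beta>0$. Then, with
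constants depending on $\beta$,
\begin{equation}
\Nu\lesssim N_1+N_2,\qquad N_1=\Ra^{2/7}\Pra^{-1/7}\ell^{-3/7},\quad
N_2=\Ra^{3/13}\ell^{-6/13}. \label{N}
\end{equation}
If also $\Pra^{13}\le \Ra^5\ell^3$, then}
\begin{equation}
\Nu\lesssim \Ra^{2/7}\Pra^{-1/7}\ell^{-3/7},\qquad
\Rey_*\lesssim \Ra^{3/7}\Pra^{-5/7}\ell^{-1/7}. \label{ss}
\end{equation}

\noindent{\it Proof.} For this $\Pi$ the proof of Lemma 2 is local in
time. It therefore applies directly to $v$, with $F=v\otimes v$ and
$q=1$. Take
\[
\lambda=\min\{\epsilon^{-1/3},\ (\epsilon\ell^2/\Gr^2)^{1/5}\},
\]
which is admissible by (\ref{filt}). The no-slip condition and
(\ref{en}) give $\av{|v|^2}\le\epsilon z$. Hence
\[
S\lesssim(\epsilon/\lambda)^{1/2}+\epsilon\lambda+\Gr\,\lambda^2/\ell
\le3(\epsilon/\lambda)^{1/2}\le3S_* .
\]
Lemma 2 gives $\Rey_*^2\lesssim S_*$. For $z\le\lambda$ it also gives
$\|V_3\|_1\lesssim z^2S_*/\ell$, because
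$\int_0^z\|F\|_1dy\le\epsilon\lambda z$. For $z>\lambda$ the same bound
follows from incompressibility alone, which gives
\begin{equation}
\|V_3\|_1\lesssim\epsilon^{1/2}z^{3/2}/\ell . \label{triv}
\end{equation}
So $|J_V|\lesssim \Pra\,\delta^2S_*/\ell$, and (\ref{wind}) is proved.

Substituting $\epsilon=\Ra\,\Nu/\Pra^2$, we find
\begin{equation}
\frac{|J_V|}{\Nu}\lesssim\frac{\Pra\,S_*}{\ell\,\Nu^3}
=\Big(\frac{N_1}{\Nu}\Big)^{7/3}+\Big(\frac{N_2}{\Nu}\Big)^{13/5}.
\label{share}
\end{equation}
This proves (\ref{N}). The condition $\Pra^{13}\le \Ra^5\ell^3$ is
equivalent to $N_2\le N_1$. In that case $\Nu\lesssim N_1$, and the
equality in (\ref{share}) gives $S_*\lesssim\ell N_1^3/\Pra$. This is the
second bound in (\ref{ss}). \hfill$\square$

\medskip
For $\ell=1$ the four exponents in (\ref{ss}) are those of
Ref.~\cite{ss}. That theory assumes a turbulent shear layer and a steady
thermal layer nested in its viscous sublayer. Theorem 2 assumes only that
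the wind carries the heat, and (\ref{share}) holds even without this.

The elementary bound (\ref{triv}) shows where the result is new. By
itself it gives $|J_V|/\Nu\lesssim \Ra^{1/2}/(\ell\,\Nu^2)$, and so limits
transport by a wind with $\ell=1$ to $\Ra^{1/4}$. Theorem 2 lowers this
limit for $\Pra>\Ra^{1/4}$. The limit is $\Ra^{2/7}\Pra^{-1/7}$ up to
$\Pra=\Ra^{5/13}$, and $\Ra^{3/13}$ beyond. At fixed $\Pra$, on the other
hand, an exponent $\gamma>1/4$ can persist as $\Ra\to\infty$ only if the
heat leaves the wall layer on scales $\ell\lesssim \Ra^{1/2-2\gamma}$.
This applies to the exponent $0.3$ in (\ref{fit}).

We can now compare Theorem 1 with earlier bounds and with the
measurements. Relative to $\Nu\le1+\frac12\Pra\,\Rey$, it lowers the
exponent of $\Pra$ from $1$ to $1/3$ and keeps the exponent of $\Rey$.
Relative to (\ref{cno}), the new term is smaller whenever
$\Rey_4\ll \Ra^{1/2}\Pra^{-5/6}$. Conversely, a solution whose $\Nu$ is
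much larger than $\Ra^{1/3}(\ln \Ra)^{1/6}$ must have
$\Rey_4\gtrsim \Nu\,\Pra^{-1/3}$.

The Reynolds number in (\ref{fit}) was obtained from the circulation
frequency. Suppose that $\Rey_4$ is at most a constant multiple of it.
This is an assumption about the flow, which velocity profile measurements
can test. Theorem 1 then gives, with rounded exponents,
\[
\Nu\lesssim \Ra^{1/3}(\ln \Ra)^{1/6}+\Ra^{0.43}\Pra^{-0.42}.
\]
This is below (\ref{cno}) by a power of $\Ra$ whenever
$\Pra\le \Ra^{\alpha}$ with $\alpha<1/3$. If instead
$\Rey_4\lesssim \Ra^{3/7}\Pra^{-5/7}$, the second term is
$\Ra^{3/7}\Pra^{-8/21}$. The classical bound then persists up to
$\Ra\sim \Pra^4$, whereas (\ref{cno}) guarantees it only up to
$\Ra\sim \Pra^3$. In this sense the velocity law itself postpones any
steeper regime at large $\Pra$. Without the constants we cannot decide
whether this explains the absence of a transition in Ref.~\cite{as}.

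In conclusion, we have shown that the heat flux between rigid plates
exceeds the classical level by at most a constant times
$\Pra^{1/3}\Rey_4$. We have also shown that the two generalized scaling
laws of Ref.~\cite{ss} are upper bounds when the large scale circulation
carries the heat and $\Pra\le \Ra^{5/13}$. Whether solutions attain these
bounds remains open.

\end{document}
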